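\documentclass{appolb}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Kepler Map and the ionization border of the three dimensional
H atom in microwaves of any polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A canonical Kepler Map for the classical three dimensional hydrogen atom in
elliptically polarized microwaves is derived, with error bounds that hold
through collisions and across the ionization threshold. It is used to prove
an ionization border for the exact dynamics at high scaled frequency, with
explicit dependence on the polarization. Up to the breakup of the golden curve
of the standard map, every trajectory stays bound for a stretched exponential
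time. Beyond the breakup of the last invariant curve, an open set of
trajectories ionizes in polynomial time. The onset of fast ionization is
located to within $1.4\%$ for every polarization.
\end{abstract}

\section{Introduction}

In the classical description, microwaves ionize a Rydberg atom when they make
the motion of the electron chaotic over a wide range of energies \cite{Ca87}.
The usual tool for locating this border is the Kepler map
\cite{Pe86,Go87,Ca88}, which assigns one kick of energy to each revolution.
Locally it reduces to the standard map
\begin{equation}
 y'=y+K\sin x,\qquad x'=x+y' . \label{sm}
\end{equation}
For the one dimensional atom the condition $K\approx1$ gives the well known
estimate $F_0\omega_0^{1/3}\approx1/50$. Here $F_0=Fn_0^4$ and
$\omega_0=\omega n_0^3$ are the scaled amplitude and frequency at the energy
$-1/2n_0^2$.

Nauenberg \cite{Na90} objected that the variables of this map are not
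canonically conjugate. Pako\'nski and Zakrzewski \cite{PZ01} then constructed
a canonical map for arbitrary polarization. It is an implicit first order
expansion in $F/E^2$, and it loses both accuracy and unique solvability as the
energy $E$ approaches zero. They concluded that it cannot predict the
ionization threshold. Related maps are discussed in \cite{Ka99,Sh11}.
Thresholds in rotating fields have been estimated by resonance overlap
\cite{Ho92}, by numerical renormalization \cite{CU02} and by numerical studies
of phase space \cite{SCU06}. We know of no proof of a border for the
three dimensional atom.

Such a proof needs more than a better map. In the full phase space invariant
tori do not separate bound from ionizing motion, and the slow variables of a
chaotic system can drift \cite{BG08}. Here the slow variables are the shape
and orientation of the ellipse. Nekhoroshev's theorem does not apply, since at
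$K\approx1$ the map is far from integrable.

We first derive a Kepler Map that remains valid across $E=0$
(Theorem~\ref{t1}). We then prove that for large $\omega_0$ ionization is
governed by the single parameter
\begin{equation}
 \kappa=6\pi M(\alpha)F_0\,\omega_0^{1/3},\quad
 M(\alpha)=2^{5/3}\pi\max_{\xi\ge0}
 \bigl[-\Ai'(\xi)+\alpha\sqrt\xi\,\Ai(\xi)\bigr], \label{kappa}
\end{equation}
where $\alpha$ is the ellipticity, and that the critical values of $\kappa$
are those of the map (\ref{sm}) (Theorem~\ref{t2}). The main new step shows
that the golden curve of (\ref{sm}) is a barrier for \emph{all} trajectories
of the atom, however the ellipse drifts.

Several ingredients are borrowed. The oscillating frame is that of Kramers and
Henneberger \cite{He68}, used for a strong field map in \cite{Sh94}. Ionizing
orbits are found with supersolutions, as in Angenent's work on twist maps
\cite{An90}. The stability proof uses periodic approximations in the manner of
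Lochak \cite{Lo92}, and the interpolation of orbits by which Gelfreich and
Vieiro \cite{GV24} obtain Neishtadt's exponential estimates. One of our two
invariants is a rigorous local counterpart of the approximate integral of the
two dimensional atom noticed in \cite{Ca88}.

\section{Construction -- the map across the threshold}

In atomic units the Hamiltonian is $p^2/2-1/r+F\,\vv r\cdot\vv f(\omega t)$,
where
\[
 \vv f(t)=\vv e_1\cos t+\alpha\,\vv e_2\sin t,\qquad 0\le\alpha\le1 .
\]
Collisions are continued by the Kustaanheimo--Stiefel regularization
\cite{SS71}. We rescale lengths and times so that $\omega=1$. The amplitude
becomes $\eps=F\omega^{-4/3}$ and the initial energy becomes $E_0=-1/2\nu^2$,
with
\[
 \nu^3=\omega_0,\qquad \eps\nu^5=F_0\omega_0^{1/3}.
\]
The Kepler period is $T(E)=2\pi(-2E)^{-3/2}$, and $T'(E_0)=6\pi\nu^5$. The
letters $c,C$ denote positive constants independent of $\eps$ and $\nu$.

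\subsection{Elements in the oscillating frame}

Put $\vv r=\vv R+\eps\vv f(t)$ and $\vv P=\dot{\vv R}$. The Hamiltonian
becomes $H=E+\eps W$, where
\[
 E=\frac{P^2}2-\frac1R,\qquad
 \eps W=\frac1R-\frac1{|\vv R+\eps\vv f|}.
\]
The leading part of $W$ is $W_1=\vv f\cdot\vv R/R^3$, which decays with
distance. For $R\ge1/4$ and bounded $E$, the laboratory energy
$E_{\rm lab}=p^2/2-1/r$ differs from $E$ by $O(\eps)$.

We describe the osculating Kepler orbit by $E$, the time $\tau$ of its
perihelion, and its shape $z=(\vv n,\vv L)\in T^*S^2$. Here $\vv n$ is the
direction of the Runge--Lenz vector and $\vv L$ is the angular momentum.
We use canonical coordinates for $z$ over a finite atlas of the sphere.
With $e=\sqrt{1+2EL^2}$ and $r_p=L^2/(1+e)$, the orbit is
\begin{equation}
 \vv R=(r_p-s_2)\vv n+s_1\vv L\times\vv n,\quad R=r_p+es_2,\quad
 t-\tau=r_p\sigma+es_3 , \label{kep}
\end{equation}
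where $s_1=\sin(k\sigma)/k$, $k^2=-2E$ and $s_{j+1}=\int_0^\sigma s_j\,d\sigma$.
These formulae are analytic at $E=0$ and at $\vv L=0$, and $dt=R\,d\sigma$.

The Poincar\'e--Cartan form $\lambda=\vv P\cdot d\vv R-H\,dt$ equals
\begin{equation}
 \lambda=\lambda_z-E\,d\tau-\eps W\,dt+d\Phi,\qquad
 \Phi=2\vv R\cdot\vv P-3E(t-\tau), \label{form}
\end{equation}
where $\lambda_z=(\vv L\times\vv n)\cdot d\vv n$. Indeed, the form
$\vv P\cdot d\vv R-E\,dt-d\Phi$ and its differential both annihilate the
Kepler vector field. It is therefore a form in the elements alone, and at
$t=\tau$ it equals $\lambda_z-E\,d\tau$. From (\ref{form}) we get the exact
equations
\begin{equation}
 \dot E=\eps\,\partial_\tau W,\qquad \dot\tau=-\eps\,\partial_EW,\qquad
 \dot z=\eps\{z,W\}. \label{eqs}
\end{equation}

\begin{lemma}\label{l1}
Take real elements with $e\ge1/8$, and a time at which $R\ge1/4$ and $ER\le1$.
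If $E<0$, assume $|t-\tau|\le\frac23T(E)$. Replace $\vv f$ by any bounded
complex vector. For small $\eps$, $W$ and $W_1$ are holomorphic in the elements
on the polydisc
\begin{equation}
 |\delta E|<c/R,\qquad|\delta\tau|<cR^{3/2},\qquad|\delta z|<c , \label{poly}
\end{equation}
and there $W=O(R^{-2})$ and $W-W_1=O(\eps R^{-3})$. In particular
\begin{equation}
 \partial_\tau W=O(R^{-7/2}),\quad \partial_EW=O(R^{-1}),\quad
 \partial_zW=O(R^{-2}). \label{rates}
\end{equation}
\end{lemma}

\begin{proof}
Use the Kepler scaling to make $R=1$. It replaces $E$, $t-\tau$, $\vv L$,
$\eps$ by $ER$, $(t-\tau)R^{-3/2}$, $\vv LR^{-1/2}$, $\eps/R$. The scaled
elements lie in a compact set. So does the scaled $\sigma$, since
$R\ge es_2\ge c\sigma^2$. As $\partial t/\partial\sigma=1$, the last equation
of (\ref{kep}) can be solved for $\sigma$ on a complex neighbourhood of uniform
size. Scaling back gives (\ref{poly}), and Cauchy's estimates give
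(\ref{rates}).
\end{proof}

Close approaches are handled by a detour in complex time. We integrate
(\ref{eqs}) along a path $\Gamma$, which is the real axis of $t-\tau$ if
$L\ge1$. If $L<1$, we replace the part corresponding to $-2\le\sigma\le2$ by
the image of the upper semicircle $|\sigma|=2$ under
$t-\tau=L^2\sigma/2+\sigma^3/6$. For small $|E|$ we have $|R|\ge1$ on this arc,
and the conclusion of Lemma~\ref{l1} holds there by compactness.

The detour does not change the solution. The regularized equations, with time
$d\sigma=dt/r$, are analytic, so their solution is holomorphic in $|\sigma|<3$
and close to the parabolic one. The arc lifts to a path in this disc. Nor does
the detour change the action $\int\lambda$, because $r(P^2/2+1/r)$ is
holomorphic in the disc. Along $\Gamma$ we have $|R|\ge c(1+|\sigma|^2)$.
Hence over one revolution, or over the whole parabola,
\begin{equation}
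 \int_\Gamma|R|^{-a}|dt|\le C_a\qquad(a>3/2). \label{int}
\end{equation}

\subsection{The map}

Let $w(\tau,z)=\int_\Gamma W_1\,dt$ on the parabola $E=0$, where
$\vv R=\frac12(L^2-\sigma^2)\vv n+\sigma\vv L\times\vv n$. Since
$W_1=-\vv f\cdot\ddot{\vv R}$, integration by parts gives
$\partial_\tau w=-\int\vv f\cdot d\vv R$. This is the classical Fourier
integral of parabolic motion. Substituting $\sigma=2^{1/3}s$ and using
$\int\exp[-i(s^3/3+\xi s)]ds=2\pi\Ai(\xi)$, we find
\begin{gather}
 w=-A(z)\cos(\tau+\chi(z)),\qquad \xi=2^{-2/3}L^2,\nonumber\\
 A\exp(i\chi)=2^{5/3}\pi\,(\vv e_1-i\alpha\vv e_2)\cdot
 \bigl[\Ai'(\xi)\,\vv n-i\,2^{-1/3}\Ai(\xi)\,\vv L\times\vv n\bigr].
 \label{amp}
\end{gather}
The function (\ref{amp}) is bounded and uniformly Lipschitz in $z$. Below, an
aphelion is a maximum of $R$, and a perihelion is the minimum of $r$ during a
passage near the nucleus.

\begin{theorem}\label{t1}
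Fix $L_0$. Let a trajectory have elements $E<0$ and $z$, with $L\le L_0$, at an
aphelion, and let $b=|E|+\eps$ be small. Let $t$ be the time of the next
perihelion. Afterwards the trajectory either reaches another aphelion, with
elements $E'<0$ and $z'$, or escapes with elements tending to $E'\ge0$ and $z'$.
In both cases
\begin{align}
 E'&=E+\eps A(z)\sin(t+\chi(z))+O(\eps b),\label{m1}\\
 z'&=z+\eps\{z,w(t,z)\}+O(\eps b^{1/2}).\label{m2}
\end{align}
In the first case the following perihelion occurs at
\begin{equation}
 t'=t+T(E')+O(\eps|E'|^{-1/2}). \label{m3}
\end{equation}
The constants depend only on $L_0$.
\end{theorem}

\begin{proof}
Put $R_0=4(L_0+1)^2$. For $R\ge R_0$ the perturbing force is $O(\eps R^{-3})$.
As long as $L\le L_0+1$,
\[
 \ddot R=L^2R^{-3}-R^{-2}+O(\eps R^{-3})\le-\tfrac12R^{-2}.
\]
An excursion into this region thus has a single maximum $R_m$, or escapes
($R_m=\infty$). On each leg $\dot R^2\ge1/R-1/R_m$, so for $R_1\ge R_0$
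\[
 \int_{R>R_1}R^{-2}dt\le2R_1^{-1/2},\qquad \int R^{-1}dt\le\pi R_m^{1/2}.
\]
Beyond $R_1$ the energy therefore changes by $O(\eps R_1^{-3/2})$, while
$\vv L$ and the Runge--Lenz vector change by $O(\eps R_1^{-1/2})$. In
particular the bound on $L$ persists. At a maximum $E<0$ and $R_m$ is of order
$1/|E|$. On an escaping leg the elements converge, and the limit of $E$ is
nonnegative.

Inside $R\le R_0$ the regularized motion is an $O(\eps)$ perturbation of
Kepler motion for a bounded time. It has exactly one perihelion, which is a
nondegenerate minimum in regularized time. The elements change by $O(\eps)$,
and $\tau=t+O(\eps)$. If $R_m<\infty$, Lemma~\ref{l1} applies on both outer
legs, so $\tau$ changes by $O(\eps R_m^{1/2})$ on each. At the aphelion $\tau$
is replaced by $\tau+T(E')$. This proves (\ref{m3}).

Now integrate (\ref{eqs}) along $\Gamma$, outward from the passage in both
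directions, and compare with the parabola with elements $(0,t,z)$. The
differences are $\delta E=O(b)$, $\delta\tau=O(\eps|R|^{1/2})$ and
$\delta z=O(\eps)$. They are a fraction $O(b|R|)$ of the radii (\ref{poly}),
so the comparison can be continued up to $R=c/b$. Replacing $W$ by $W_1$ on
the parabola makes errors $O(\eps b|R|^{-5/2})$ in $\dot E$ and
$O(\eps b|R|^{-1})$ in $\dot z$. Their integrals are $O(\eps b)$ and
$O(\eps b^{1/2})$. Beyond $R=c/b$, both the trajectory and the parabola
contribute $O(\eps b^{3/2})$ to $E$ and $O(\eps b^{1/2})$ to $z$. This proves
(\ref{m1}) and (\ref{m2}).
\end{proof}

Within these errors, (\ref{m1})--(\ref{m3}) is the flow of the Hamiltonian $w$
for a time $\eps$, followed by the shear $t\mapsto t+T(E')$. This Kepler Map is
exactly canonical for the form $\lambda_z-E\,dt$. Since $w$ does not depend on
$E$, it has a unique value at every energy, and $E'\ge0$ means ionization.
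There is no condition on $\eps/E^2$. The error in (\ref{m3}) amounts to a shift
of $E'$ by only $O(\eps E'^2)$.

\section{Comparison with exact dynamics -- ionization}

The largest kick amplitude $\max_zA(z)$ is the number $M(\alpha)$ of
(\ref{kappa}). To see this, note that $\Ai'^2-\xi\Ai^2$ has derivative
$-\Ai^2$ and tends to zero, so $-\Ai'\ge\sqrt\xi\,\Ai$. By (\ref{amp}),
$A/(2^{5/3}\pi)$ has the form $\operatorname{tr}(G_1^TG_2U)$ with $U$ an
orthogonal $2\times2$ matrix. The columns of $G_1$ are $\vv e_1$ and
$\alpha\vv e_2$. The columns of $G_2$ are orthogonal, with lengths $-\Ai'$ and
$\sqrt\xi\,\Ai$. Von Neumann's trace inequality bounds the trace by
$-\Ai'+\alpha\sqrt\xi\,\Ai$. Equality holds for $\vv n=\vv e_1$ and
$\vv L=L\,\vv e_1\times\vv e_2$.

We need two constants of the standard map. Let $K_c$ be the supremum of those
$K$ for which (\ref{sm}) has an invariant curve encircling the cylinder. With
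$\rho=\pi(\sqrt5-1)$, a \emph{golden curve} is an invariant curve
\[
 x=\psi+u(\psi),\qquad y=Y(\psi)=\rho+u(\psi)-u(\psi-\rho),
\]
where $u$ is $2\pi$-periodic with zero mean, $x_\psi=1+u'>0$, and
\begin{equation}
 u(\psi+\rho)-2u(\psi)+u(\psi-\rho)=K\sin(\psi+u(\psi)). \label{gold}
\end{equation}
Let $K_g$ be the supremum of those $K_*$ for which such a $u$ exists and is
jointly analytic in $\psi$ and $K\in[0,K_*]$. We use the following published
results.
\begin{itemize}
\item $K_g\ge0.65$ \cite{CC88}, and $K_g\le K_c\le63/64$ \cite{MP85}.
\item An analytic golden curve satisfying the hypotheses of the KAM theorem
exists at $K=0.9716$ \cite{FHL17}. By that theorem it belongs to an analytic
family defined for nearby $K$.
\item (Birkhoff, see \cite{Me92}.) If no invariant curve encircles the
cylinder, there are orbit segments along which $y$ increases by arbitrarily
large amounts.
\end{itemize}
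Greene's numerical work \cite{Gr79} indicates $K_g=K_c=0.971635\ldots$ This
equality is unproved, and we do not assume it.

\begin{theorem}\label{t2}
Fix $\alpha\in[0,1]$ and $\kappa>0$, let $F_0$ be given by (\ref{kappa}), and
let $\omega_0$ be sufficiently large. Consider the initial states with
$E_{\rm lab}=E_0$, with any shape and orientation of the orbit and any phase of
the field.
\begin{itemize}
\item[(a)] If $\kappa<K_g$, every such state satisfies
$|E_{\rm lab}-E_0|\le C|E_0|/\omega_0$ during $\exp(c\,\omega_0^{1/6})$
revolutions.
\item[(b)] If $\kappa\le0.9716$, every such state satisfies
$c\le E_{\rm lab}/E_0\le C$ during $c\,\omega_0^{5/3}$ revolutions.
\item[(c)] If $\kappa>K_c$, in particular if $\kappa>63/64$, a nonempty open
set of such states escapes with positive energy after at most $C\omega_0$
revolutions. The last perihelion occurs within $C\omega_0^{5/2}$ field periods.
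\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in Section~\ref{stab}.

\begin{proof}[Proof of (c)]
Fix $z_*$ with $A(z_*)=M(\alpha)$, and write $A,\chi$ for the values at $z_*$.
Note that $\eps$ is of order $\nu^{-5}$. The function $K(E)=\eps AT'(E)$ is
increasing and $K(E_0)=\kappa$. Choose $\bar E_1=(1+c)E_0$ with
$K(\bar E_1)>K_c$.

\emph{A comparison sequence.} We construct a constant $\delta>0$, energies
$\bar E_1,\dots,\bar E_N<0$ with $N=O(\nu^3)$, and times $s_0=0$,
$s_j=s_{j-1}+T(\bar E_j)$, such that
\begin{gather}
 \bar E_{j+1}-\bar E_j\le\eps A[\sin(s_j+\chi)-\delta]\qquad(1\le j<N),
 \label{super}\\
 \bar E_N\ge-\eps A/2,\qquad \sin(s_N+\chi)=1. \label{last}
\end{gather}
Put $x=s+\chi$ and $y=T(\bar E)$. While $K(\bar E)$ is bounded, a step with
equality in (\ref{super}) is the map (\ref{sm}) with $K=K(\bar E)$, up to
$O(\delta+\nu^{-3})$. A bounded change of $y$ changes $K$ by $O(\nu^{-3})$.

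Take $[K_1,K_2]\subset(K_c,\infty)$ containing $K(\bar E_1)$ and $100$ in its
interior. For each $K$ in this interval, Birkhoff's theorem gives an orbit
segment that gains more than $2K_2+20$ in $y$. By continuity and compactness,
finitely many starting points and lengths serve for all these $K$, provided
$\delta$ is small and $\nu$ is large.

The inequality (\ref{super}) also allows us to lower $y'$ at will. We can thus
reach any prescribed starting point $(x_*,y_*)$ modulo $2\pi$ in two steps:
the first makes $x\equiv x_*-y_*$, and the second makes $y\equiv y_*$. These
two steps lose less than $2K_2+14$. Alternating them with the segments, we
gain at least $6$ in a bounded number of steps. After $O(\nu^3)$ steps
$K(\bar E)\ge100$. One more step makes $\sin x=1$, with $K(\bar E)\ge99$.

From then on, while $\bar E_j<-\eps A/2$, choose
$\bar E_{j+1}-\bar E_j\in[\eps A/8,\eps A/4]$ so that again $\sin x=1$. This is
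possible because $T$ grows by at least $99/8>2\pi$ over that interval. After
$O(|E_0|/\eps)=O(\nu^3)$ steps we reach (\ref{last}). Summing the periods gives
$s_N=O(\nu^6+\eps^{-3/2})=O(\nu^{15/2})$.

\emph{A true trajectory.} Consider the trajectories that have a perihelion at
$t_0=0$, with laboratory shape $z_*$ and laboratory energy $E_*$. Let $t_j$ be
their later perihelion times and $E_j$ the energies at the preceding aphelions.
For $-C\nu^{-2}\le E_*\le E_0$ and $j\le N$, the shape stays within
$O(N\eps)=O(\nu^{-2})$ of $z_*$. As long as the passages exist,
Theorem~\ref{t1} gives
\begin{equation}
 E_{j+1}-E_j=\eps A\sin(t_j+\chi)+o(\eps),\quad
 E_j=T^{-1}(t_j-t_{j-1})+o(\eps). \label{true}
\end{equation}

Start with $E_*=\min_j\bar E_j-CN\eps$, where $C$ is large. Then $t_j<s_j$ for
$1\le j\le N$. Increase $E_*$ until one of these inequalities first fails. This
happens at some $E_*\le\bar E_1+O(\eps)<E_0$, because of the inequality for
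$j=1$. The passages are nondegenerate, so the $t_j$ persist and vary
continuously while they remain bounded. At the critical value, therefore, all
$t_j\le s_j$, with equality for some $j\ge1$.

Suppose that $t_j=s_j$ with $j<N$. Then $t_{j+1}-t_j\le s_{j+1}-s_j$ and
$t_j-t_{j-1}\ge s_j-s_{j-1}$. Since $T^{-1}$ is increasing,
\[
 E_{j+1}-E_j\le\bar E_{j+1}-\bar E_j+o(\eps).
\]
Together with (\ref{super}) this contradicts (\ref{true}). Hence $t_N=s_N$ and
$E_N\ge\bar E_N-o(\eps)$. By (\ref{last}) and (\ref{true}),
$E_{N+1}\ge\eps A/2-o(\eps)>0$, and the electron escapes.

Along this trajectory the continuous function $E_{\rm lab}$ passes through
$E_0$. Escape with positive energy after a given number of passages is an open
condition, which completes the proof.
\end{proof}

\section{Construction -- the map for orbits of any shape}

For stability we need the map at complex values of the variables, and for all
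$L$, including nearly circular orbits. In this section $\nu$ is large and
$\eps\le C\nu^{-5}$.

For $e\ge1/4$ we use the elements above and call them elements of type I.
For $e\le1/2$ we may use Poincar\'e's elements (type II), referred to a plane
inclined by at most $\pi/3$ to the orbit. Let $\Lambda=(-2E)^{-1/2}$, let
$\varpi$ and $\Omega$ be the longitudes of the perihelion and of the node, and
let $L_\perp$ be the component of $\vv L$ normal to the plane. Now $\tau$ is
the time of zero mean longitude, which is the former $\tau$ minus
$\Lambda^3\varpi$. Substitution shows that (\ref{form}) keeps its form, with
\[
 \lambda_z=(L-\Lambda)\,d\varpi+(L_\perp-L)\,d\Omega .
\]
For $z$ we take Poincar\'e's Cartesian variables, which are regular at zero
eccentricity and inclination. In them $d\lambda_z$ is again the standard form.
Equations (\ref{eqs}) and the scaling proof of Lemma~\ref{l1} are unchanged,
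with $R$ of order $\nu^2$ throughout. For $e\le1/2$ the amplitude (\ref{amp})
is exponentially small in $\nu$, and in type II we set $A=0$.

In either type we use the section $t-\tau=-T(E)/2$, with coordinates
$(\tau,E,z)$. The exact return map $\Pi$ follows (\ref{eqs}) until
$t-\tau=T(E)/2$, and then adds $T(E)$ to $\tau$.

\begin{proposition}\label{p1}
Let $z_0$ be real, and let $A,\chi$ be taken at $z_0$. The map $\Pi$ is
holomorphic for $|\operatorname{Im}\tau|\le1$, $|E-E_0|\le C\nu^{-5}$ and
$|z-z_0|\le\nu^{-3}$. During the revolution the total variations of $E$ and $z$
are $O(\eps)$, and that of $\tau$ is $O(\eps\nu)$. Uniformly in $z_0$,
\begin{align}
 E'&=E+\eps A\sin(\tau+\chi)+O(\eps\nu^{-2}),\label{c1}\\
 \tau'&=\tau+T(E')+O(\eps\nu),\label{c2}\\
 \textstyle\int W\,dt&=-A\cos(\tau+\chi)+O(\nu^{-2}).\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Integrate along $t=\tau+s$, where $\tau$ has its initial value and $s$ runs
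along $\Gamma$ from $-T(E_0)/2$ to $T(E_0)/2$. Add segments of bounded length
at both ends to reach the sections. The vector $\vv f(t)$ is bounded on this
path. On the reference ellipse $(E_0,\tau,z_0)$ we have (\ref{int}) and
$\int|dt/R|=O(\nu)$. Thus (\ref{rates}) gives the stated variations, as long as
the elements stay in the polydiscs (\ref{poly}). The resulting displacements
are a fraction $O(\nu^{-3})$ of the radii, so the elements do stay there. The
final time is holomorphic by the implicit function theorem, since the time
derivative of $t-\tau-T(E)/2$ there is $1+O(\nu^{-2})$. This proves holomorphy
and (\ref{c2}).

Let $w_0(\tau)=\int\vv f(\tau+s)\cdot\vv R(s)R(s)^{-3}ds$ over the reference
ellipse. By Lemma~\ref{l1} and (\ref{int}),
\[
 \int W\,dt=w_0+O(\nu^{-3}),\qquad
 \int\partial_\tau W\,dt=w_0'+O(\nu^{-3}).
\]
The second formula uses an integration by parts, with boundary terms
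$O(\nu^{-4})$. In type II, (\ref{rates}) now gives $w_0'=O(\nu^{-3})$.

In type I, raise the energy of the reference orbit from $E_0$ to $0$, keeping
$z_0$ and the path fixed. Since $\partial_E\partial_\tau W_1=O(R^{-5/2})$, the
integral of $\partial_\tau W_1$ changes by $O(\nu^{-2})$. The missing tails of
the parabola contribute $O(\nu^{-4})$. So in both types
$w_0'=A\sin(\tau+\chi)+O(\nu^{-2})$, which gives (\ref{c1}). As $w_0$ is a pure
first harmonic in $\tau$, (\ref{c3}) follows too.
\end{proof}

We follow a real trajectory through a sequence of \emph{marked points} on these
sections. We pass from type I to type II when $e<1/3$, and back when $e>0.45$.
On entering type II, and whenever the inclination exceeds $\pi/4$, we take the
current orbital plane as reference. Successive marked points are then related
by $\Pi$, by a change of coordinates on the sphere, or by a \emph{transfer}
along the trajectory to a new section.

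A transfer takes at most about one revolution, with $R$ of order $\nu^2$. By
(\ref{rates}) it changes $E$ by $O(\eps\nu^{-4})$. After the Kepler scaling it
is a passage between two transversal sections of a slightly perturbed Kepler
flow. On the domain of Proposition~\ref{p1} its unscaled duration varies by
$O(1)$, so $\vv f(t)$ stays bounded. It is therefore holomorphic on that
domain, and it changes the coordinates by at most a power of $\nu$.

The variation bounds apply also to part of a revolution. Near the nucleus the
regularized motion is an $O(\eps)$ perturbation of Kepler motion. Hence any
initial state with $E_{\rm lab}=E_0$ reaches a marked point with
$E=E_0+O(\eps)$, and between marked points $E_{\rm lab}$ stays within $O(\eps)$
of the marked value of $E$.

\section{Comparison with exact dynamics -- stability}\label{stab}

\subsection{The golden curve}

Let $\langle\cdot\rangle$ denote the mean over $\psi$ on a golden curve, and put
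\[
 J(K)=\langle Yx_\psi\rangle,\qquad
 \beta(K)=\langle Y^2/2-K\cos x\rangle .
\]
Call a compact interval $\mathcal J\subset[0,\infty)$ \emph{regular} if it
carries an analytic family of golden curves and
\begin{equation}
 |J(K)-J(K')|\le C|\beta(K)-\beta(K')|\qquad(K,K'\in\mathcal J).
 \label{reg}
\end{equation}

\begin{lemma}\label{l2}
Every interval $[0,K_*]$ with $K_*<K_g$ is regular. There is also a regular
interval $\mathcal J_+\subset(0.9716,\infty)$ of positive length.
\end{lemma}

\begin{proof}
Equation (\ref{gold}) says that the mean defining $\beta$ is stationary in $u$.
Hence $\beta'=-\langle\cos x\rangle$ and
$\beta''=\langle\partial_Ku\,\sin x\rangle$. Write $\partial_Ku=x_\psi v$, and
let superscripts $\pm$ denote shifts by $\pm\rho$. Differentiating (\ref{gold})
in $K$ and in $\psi$ and combining the results gives
\[
 x_\psi^+(v^+-v)-x_\psi^-(v-v^-)=\sin x .
\]
In particular $v^+-v$ does not vanish identically. Multiplying by $x_\psi v$
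and averaging, we get
\[
 \beta''=-\langle x_\psi x_\psi^+(v^+-v)^2\rangle<0 .
\]
Since $\beta'(0)=0$, we have $\beta'\le-cK$ on $[0,K_*]$. Also $u=O(K)$ gives
$J=\rho+O(K^2)$, so $|J'|\le CK$. This proves (\ref{reg}) on $[0,K_*]$. In the
family through $0.9716$ the function $\beta'$ has at most one zero. For
$\mathcal J_+$ take a compact subinterval above $0.9716$ that avoids it.
\end{proof}

Introduce coordinates $(\psi,I)$ on the cylinder by
\[
 x=\psi+u(\psi),\qquad y=Y(\psi)+I/x_\psi .
\]
Then $y\,dx=(J+I)d\psi+d\zeta(\psi)$ with $\zeta$ periodic. The standard map
preserves area and rotates the curve $I=0$, so it takes the form
\begin{equation}
 \psi'=\psi+\rho+O(I),\qquad I'=I+O(I^2). \label{nf}
\end{equation}
This holds in a complex strip, uniformly for $K\in\mathcal J$. The function
$\ell=y'^2/2-K\cos x$ satisfies $d\ell=y'dx'-y\,dx$. The form
$I'd\psi'-I\,d\psi$ vanishes at the points of $I=0$, and the mean of $\ell$ on
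that curve is $\beta$. Therefore
\begin{equation}
 \ell=\beta+\zeta(\psi')-\zeta(\psi)+J(\psi'-\psi-\rho)+O(I^2).
 \label{ell}
\end{equation}

\subsection{Interpolation of orbits}

The first part of the next lemma is a finite difference estimate of the kind
used in \cite{GV24}. We use the maximum norm.

\begin{lemma}\label{l3}
Let $g$ be holomorphic on the unit polydisc about $X$, with
$|g-{\rm id}|\le\eta\le1/400$, and let $m=\lfloor1/(100\eta)\rfloor$. Let
$\gamma$ be the polynomial of degree at most $m$ with $\gamma(k)=g^k(X)$ for
$k=0,\dots,m$.
\begin{itemize}
\item[(i)] $|\gamma(s)-X|<1/2$ for $|s|\le4m$, and
$|\gamma-X|+|\gamma'|\le C\eta$ on $[0,1]$.
\item[(ii)] A function that is holomorphic and bounded by $1$ on $|s|\le4m$,
and vanishes at $0,\dots,m$, is bounded by $2^{-m}$ on $|s|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Delta\phi=\phi\circ g-\phi$. If the radius of a polydisc is reduced by
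$d>\eta$, the Schwarz lemma gives $\sup|\Delta\phi|\le(2\eta/d)\sup|\phi|$.
Applying this $k-1$ times with $d=1/k$ gives
$|\Delta^k{\rm id}(X)|\le(2k\eta)^k$. By Newton's interpolation formula and
$k!\ge(k/3)^k$,
\[
 |\gamma(s)-X|\le\sum_{k=1}^m[6\eta(|s|+k)]^k .
\]
For $|s|\le4m$ each bracket is at most $0.3$, so the sum is below $1/2$. For
$|s|\le2$ the sum is $O(\eta)$, and Cauchy's estimate gives the bound on
$\gamma'$. For (ii), divide by $\prod_{k=0}^m(s-k)$ and use the maximum
principle. This gives the bound $[(m+2)/3m]^{m+1}\le2^{-m}$.
\end{proof}

\subsection{The barrier}

In this subsection $\nu^3$ is an integer, $E_0=-1/2\nu^2$ and
$\eps\le C\nu^{-5}$. Put
\[
 \mu=1/\nu,\qquad D=6\pi\nu^5,\qquad y=T(E)-2\pi\nu^3,\qquad K=D\eps A(z).
\]

\begin{proposition}\label{p2}
Let $\mathcal J$ be regular. There are constants $y_*,c>0$ such that, for
large $\nu$, a trajectory on which $K$ stays in $\mathcal J$ needs at least
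$\exp(c\nu^{1/2})$ revolutions to pass from $y<-y_*$ to $y>y_*$, or back.
\end{proposition}

\begin{proof}
Take $y_*$ larger than $1+\max|Y|$. Since $y$ changes by a bounded amount at
each step, it suffices to consider a stretch of the trajectory on which $y$ is
bounded. At each marked point define $x=\tau+\chi$, and then $(\psi,I)$, using
the values of $K$ and $\chi$ at that point. We call the set $|I|\le\mu$ the
\emph{layer}.

\emph{Step 1: the layer cannot be jumped over.} Freeze $K$ and $\chi$ at a
marked point. By (\ref{c1}) and (\ref{c2}), $\Pi$ acts on $(x,y)$ as the map
(\ref{sm}) up to $O(\mu^2)$, after $2\pi\nu^3$ is subtracted from $\tau'$. By
(\ref{nf}), the standard map sends each circle $I={\rm const}$ of the layer to
within $O(\mu^2)$ of itself. Being a homeomorphism that preserves the ends of
the cylinder, it also preserves the two sides of that circle up to $O(\mu^2)$.

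At fixed $\tau$ and bounded $y$, the function $I$ is Lipschitz in
$K\exp(i\chi)$. This is true also near $K=0$, because $u=O(K)$. Updating $K$
and $\chi$ therefore changes $I$ by $O(\eps)$. In a transfer $K$ is
exponentially small and $I=y-\rho+O(K)$ changes by $O(\nu^{-4})$. Consequently
any passage contains a run of consecutive marked points in the layer along
which $I$ changes by at least $2\mu-O(\mu^2)$.

\emph{Step 2: the action of a closed loop.} Let $p/q$ be a convergent of the
continued fraction of $\rho/2\pi$, with $\nu^{1/3}\le q\le\nu^{1/2}$. Put
$d_q=\rho-2\pi p/q$, so that $|d_q|\le2\pi/q^2$. All constants in Steps 2--4
are independent of $q$.

Let $X=(\psi_0,I_0,z_0)$ be a marked point in the layer, and freeze $K,\chi$ at
$z_0$. For a small constant $c_0$, take
\[
 |\psi-\psi_0|<c_0,\qquad|I-I_0|<\mu,\qquad|z-z_0|<\nu^{-4}
\]
as the unit polydisc. In these units $\Pi$ differs from the rotation
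$\psi\mapsto\psi+\rho$ by $O(\mu)$, by Proposition~\ref{p1} and (\ref{nf}).
Its first $q$ iterates thus stay in the domain of these estimates. Let $g$ be
$\Pi^q$ followed by the shift $\tau\mapsto\tau-2\pi(q\nu^3+p)$. Then
\[
 |g-{\rm id}|\le C(q\mu+q|d_q|)\le C'/q .
\]
Lemma~\ref{l3} with $\eta=C'/q$ gives a curve $\gamma$ from $X=\gamma(0)$ to
$g(X)=\gamma(1)$, and $m$ is of order $q$. Define
\[
 \mathcal S_q(X)=S_q(X)-\int_{\gamma[0,1]}\lambda ,
\]
where $S_q(X)$ is the integral of $\lambda$ over the $q$ revolutions starting
at $X$. With time taken modulo $2\pi$, this is the action of a closed loop.

\emph{Step 3: $\mathcal S_q$ is almost conserved.} Let $h$ be the map leading
to the next marked point, and suppose that $h(X)$ is also in the layer. Let
$\tilde\gamma$ be the curve constructed at $h(X)$. The map $h$ follows
trajectories, so it intertwines the return maps. Hence $h\circ\gamma$ and
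$\tilde\gamma$ agree at $s=0,\dots,m$. Both are holomorphic for $|s|\le4m$, and
in the coordinates $(\tau,y,z)$ their difference is bounded there by a power of
$\nu$. By Lemma~\ref{l3}(ii) they differ by at most $\nu^C2^{-m}$ on $|s|\le2$.
Near $\tilde\gamma$ the coefficients of $\lambda$ and their derivatives are
bounded by a power of $\nu$. So the integrals of $\lambda$ along the two curves
differ by at most $\nu^C2^{-m}$, with a larger $C$.

By the Poincar\'e--Cartan theorem $h^*\lambda-\lambda=dS_h$, where $S_h$ is the
action along the connecting trajectory. It is $2\pi$-periodic in $\tau$. By
additivity of the action,
\[
 \int_{h\circ\gamma}\lambda-\int_\gamma\lambda=S_h(g(X))-S_h(X)
 =S_q(h(X))-S_q(X).
\]
It follows that
\begin{equation}
 |\mathcal S_q(h(X))-\mathcal S_q(X)|\le\nu^C\exp(-cq). \label{cons}
\end{equation}

\emph{Step 4: evaluation of $\mathcal S_q$.} We integrate (\ref{form}) around
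the loop. An index $j$ refers to $\Pi^j(X)$.
\begin{itemize}
\item The projection of the loop on $z$ is closed and has length
$O(\nu^{-4})$. So $\lambda_z$ contributes $O(\nu^{-8})$.
\item Because $\tau$ is relabelled at each return, $d\Phi$ contributes
$-3\sum_{j=1}^qE_jT(E_j)$.
\item By (\ref{c3}), $-\eps W\,dt$ contributes
$\eps A\sum_{j=0}^{q-1}\cos x_j+O(q\nu^{-7})$. Its integral along $\gamma$ is
$O(\eps\nu^{-4})$ and is included in the error.
\item Apart from the relabellings, $\tau$ changes around the loop by
$2\pi(q\nu^3+p)-\sum_{j=1}^qT(E_j)$. This determines the contribution of
$-E_0\,d\tau$.
\item The form $-(E-E_0)d\tau$ contributes $O(\nu^{-9})$ per revolution and
$\int_\gamma(E-E_0)d\tau$ on the closing arc.
\end{itemize}
The function $(E_0-3E)T(E)$ has derivative $(E_0-E)T'(E)$. For bounded $y$ this
gives
\[
 (E_0-3E)T(E)=2\pi\nu-\frac{y^2}{2D}+O(\nu^{-8}),\qquad
 E-E_0=\frac yD+O(\nu^{-8}).
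\]
Define $B_q=-(D/q)[\mathcal S_q+2\pi E_0(q\nu^3+p)-2\pi\nu q]$. The constants
in this definition do not depend on the point or on the type of elements.
Collecting the terms,
\[
 qB_q=\sum_{j=0}^{q-1}\Bigl(\frac{y_{j+1}^2}2-K\cos x_j\Bigr)
 -\int_\gamma y\,dx+O(q\mu^2).
\]
By (\ref{ell}) the sum equals
\[
 q\beta+\zeta(\psi_q)-\zeta(\psi_0)+J(\psi_q-\psi_0-q\rho)+O(q\mu^2).
\]
By Lemma~\ref{l3}(i) the integral equals
\[
 \zeta(\psi_q)-\zeta(\psi_0)+(J+I_0)(\psi_q-\psi_0-2\pi p)+O(\mu/q^2).
\]
Finally $I_0(\psi_q-\psi_0-q\rho)=O(q\mu^2)$ and $\mu/q^2\le q\mu^2$. So at
every marked point in the layer
\begin{equation}
 B_q=\beta(K)-d_q\,[J(K)+I]+O(\mu^2). \label{Bq}
\end{equation}

\emph{Step 5: two periods give two invariants.} Fix a small $\theta>0$. Choose
consecutive convergents whose denominators, which are Fibonacci numbers, satisfy
$\theta\nu^{1/2}/4\le q_1<q_2\le\theta\nu^{1/2}$. Then
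$|d_{q_1}-d_{q_2}|=2\pi/q_1q_2$.

Consider a run in the layer lasting at most $\exp(c\nu^{1/2})$ revolutions,
where $c$ is small depending on $\theta$. By (\ref{cons}), $B_{q_1}$ and
$B_{q_2}$ change along it by less than $\mu^2$. Subtracting the two equations
(\ref{Bq}) shows that $J+I$ changes by $O(q_1q_2\mu^2)=O(\theta^2\mu)$. Either
equation then shows that $\beta$ changes by $O(\mu^2)$. By (\ref{reg}) so does
$J$. Hence $I$ changes by at most $C(\theta^2\mu+\mu^2)$, with $C$ independent
of $\theta$. For small $\theta$ and large $\nu$ this is less than $\mu$, and by
Step 1 the run cannot complete a passage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Fix $K_*\in(\kappa,K_g)$. Choose integers $\nu_-^3<\nu^3<\nu_+^3$ at a large but
bounded distance from $\nu^3$. The first marked point then lies above the strip
$|y|\le y_*$ belonging to $\nu_-$ and below the one belonging to $\nu_+$. For
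every shape,
\[
 6\pi\nu_\pm^5\eps A(z)\le\kappa+o(1)\le K_* .
\]
By Lemma~\ref{l2} and Proposition~\ref{p2}, neither strip is crossed during
$\exp(c\nu^{1/2})$ revolutions. Meanwhile $T(E)-T(E_0)$ stays bounded, so
$E_{\rm lab}-E_0=O(\nu^{-5})=O(|E_0|/\omega_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(b)]
While the energy is comparable with $E_0$, Proposition~\ref{p1} shows that
$A(z)$ changes by $O(\eps)$ per revolution. During $c\nu^5$ revolutions it
changes by $O(c)$. Let $K_0\le\kappa$ be the value of $6\pi\nu^5\eps A$ at the
first marked point.

If $K_0<1/2$, the preceding proof applies with $\mathcal J=[0,0.6]$ and small
$c$. Otherwise choose integers $\nu_\pm^3$ so that, up to $o(1)$, the number
$K_0(\nu_+/\nu)^5$ is the midpoint of $\mathcal J_+$ and $K_0(\nu_-/\nu)^5=1/4$.
Both $\nu_\pm$ are comparable with $\nu$, and the initial point lies between
the two strips. For small $c$, the parameter $K$ belonging to $\nu_+$ stays in
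$\mathcal J_+$, and the one belonging to $\nu_-$ stays in $[0,0.6]$. By
Proposition~\ref{p2} neither strip is crossed.
\end{proof}

\section{Conclusions}

In the oscillating frame the Kepler Map is canonical and single valued up to
and across the threshold, for every polarization. This removes the limitation
found in \cite{PZ01}. The map also determines the ionization border of the
exact three dimensional dynamics. As $\omega_0\to\infty$, ionization within
$O(\omega_0)$ revolutions sets in at a field satisfying
\[
 \frac{0.9716}{6\pi M(\alpha)}\le F_0\,\omega_0^{1/3}\le
 \frac{63/64}{6\pi M(\alpha)} .
\]
If $K_g=K_c$, as Greene's computations indicate, the single value $\kappa=K_c$
separates stretched exponential stability of all states from ionization in
polynomial time.

For linear polarization $M(0)=2^{5/3}\pi|\Ai'(0)|\approx2.58$. The estimate
$F_0\omega_0^{1/3}\approx1/50$ is thus correct for the three dimensional atom.
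The border decreases as $\alpha$ grows, and tables of the Airy function give
$M(1)/M(0)\approx1.54$. For small $\alpha$ the bracket in (\ref{kappa}) is
\[
 |\Ai'(0)|+\Ai(0)(\alpha\sqrt\xi-\xi^2/2)+O(\xi^3+\alpha\xi^{3/2}),
\]
with its maximum near $\xi=(\alpha/2)^{2/3}$. Therefore
\[
 \frac{M(\alpha)}{M(0)}=1+\frac{3\Ai(0)}{2|\Ai'(0)|}
 \Bigl(\frac\alpha2\Bigr)^{4/3}+O(\alpha^2)\approx1+0.82\,\alpha^{4/3},
\]
so the border is not analytic in the ellipticity at linear polarization.

The results are classical and asymptotic, and we have not estimated how large
$\omega_0$ must be. The bound on $K_g$ quoted above makes
Theorem~\ref{t2}(a) explicit for $\kappa<0.65$, and any better bound on $K_g$
carries over directly. Theorem~\ref{t2}(c) gives an open set of ionizing states
but no estimate of its measure. A threshold defined by a fixed ionization
probability would need further work.

\end{document}
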